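\documentclass[prb,amsmath,amssymb,twocolumn]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{The superfluid insulator transition of 1d bosons in smooth disorder at any interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the ground state phase diagram of the Lieb-Liniger gas in a random potential, in the limit of a long correlation length and for all values of the interaction. The gas is superfluid when $K_0>3/2$ and $1/K_0+1/s<1$. Here $K_0$ is the Luttinger parameter of the clean gas, and the weak link exponent $s$ solves a single particle variational problem. We obtain $s$ in closed form for positively correlated gaussian disorder and for laser speckle. The resulting phase boundary has no free parameters and joins the weakly interacting regime to the Giamarchi-Schulz line at an explicit tricritical point. For the disorder produced by an atom chip we find a transition that is altogether absent from mean field theory.
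\end{abstract}

\maketitle

\section{Introduction}

Ultra-cold atoms in laser speckles\cite{Billy} and on atom chips\cite{Kruger} realize a one-dimensional disordered Bose gas with a known Hamiltonian. This invites a simple question: given the density, the interaction and the disorder, is the ground state superfluid? Analytic answers have been available only at the two ends of the interaction axis.

For strong repulsion, Giamarchi and Schulz\cite{GS} showed that weak disorder localizes the gas when the Luttinger parameter $K$ falls below $3/2$. For weak repulsion the gas is instead cut by rare barriers. Vosk and Altman\cite{VA} mapped this regime to a Josephson array with couplings distributed as $P(J)\propto J^\alpha$. They estimated $\alpha$ from the potential and used the real-space renormalization group (RG) of Ref.~\onlinecite{AKPR} to correct the mean field phase boundary\cite{Falco,Fontanesi}. Their boundary, computed for rough disorder, cannot be continued to strong interactions. They left open how it connects to the Giamarchi-Schulz line.

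The criterion for the transition has since been revised. Pollet, Prokof'ev and Svistunov\cite{PPS} pointed out that phonons renormalize every weak link,\cite{KF} an effect that the real-space RG omits. If the weakest link in a length $L$ scales as $L^{\zeta-1}$, they find a transition when the fully renormalized $K$ reaches $\max(3/2,1/\zeta)$. Yao {\em et al.}\cite{Yao} analyzed the tricritical point between the two mechanisms, and several simulations have found a non-universal critical $K$.\cite{HV,PA,Doggen} However, this theory does not express $\zeta$ or the renormalized $K$ through microscopic parameters. The exponent has been extracted from Monte Carlo data\cite{Yao} or built into the model by hand.\cite{Pfeffer} Rigorous results on the loss of superfluidity have been obtained in the Gross-Pitaevskii and Tonks limits.\cite{Konenberg,SW}

In this paper we show that both missing quantities can be computed, at any interaction, when the disorder is smooth. In the limit of a long correlation length the gas is superfluid if
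\be
K_0>\frac32\quad\text{and}\quad \frac1{K_0}+\frac1s<1,
\label{main}
\ee
and it is insulating if either inequality is reversed. Here $K_0$ is given by the Bethe ansatz for the clean gas, and $s=\alpha+1=1/(1-\zeta)$ is given by Eq.~(\ref{s}) below. The form of (\ref{main}) is that of Ref.~\onlinecite{PPS}. What we add is the value of $s$, and the demonstration that neither $s$ nor $K_0$ is renormalized in this limit, even by clusters of arbitrarily many links. The criterion thereby becomes a closed formula for the entire phase boundary, to our knowledge the first for a microscopic model of this transition.

Our estimates of the disorder statistics are proved as a theorem. The many-body steps use the local density approximation and the Luttinger liquid RG, with expansion parameters that vanish in the smooth limit. They are controlled in the usual physical sense, but are not mathematical proofs.

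\section{The Model and Distribution of Weak Links}

In units $\hbar=2m=1$ the Hamiltonian is
\be
H=\int dx\left[\partial_x\psi^\dagger\partial_x\psi+(V-\mu)\psi^\dagger\psi+c\,\psi^\dagger\psi^\dagger\psi\psi\right].
\ee
For $V=0$ the energy density is $\rho^3e(\gamma)$, where $\gamma=c/\rho$ and $e$ is the Lieb-Liniger function.\cite{LL} Galilean invariance gives $K_0=\pi\sqrt{2\rho\, d\rho/d\mu}$, so that
\be
\begin{split}
\mu&=\rho^2\,(3e-\gamma e'),\\
K_0&=\pi\left(3e-2\gamma e'+\tfrac12\gamma^2e''\right)^{-1/2}.
\end{split}
\label{LL}
\ee
In this convention $K_0$ decreases from $\infty$ to $1$ as $\gamma$ grows.

We consider two kinds of disorder, both specified by a power spectrum
\be
S(k)=Df(k\sigma),\qquad \max f=1,
\ee
with $\sigma$ the correlation length. The shape $f$ is integrable, tends to zero at infinity and is smooth where it is positive.

(i) {\em Gaussian disorder.} The potential has zero mean, spectrum $S(k)$ and variance $V_0^2\propto D/\sigma$. The model of Ref.~\onlinecite{VA}, $\av{V(x)V(0)}=V_0^2e^{-|x|/\sigma}$, has $f=1/(1+k^2\sigma^2)$ and $D=2V_0^2\sigma$.

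(ii) {\em Repulsive speckle.} Here $V=|W|^2-V_0$, where $W$ is a complex gaussian field with spectrum $S(k)$ of bounded support, and $V_0=\av{|W|^2}\propto D/\sigma$. A rectangular aperture has $f=1$ for $|k|\sigma<1$ and $D=\pi\sigma V_0$.

The smooth limit is $\sigma\to\infty$ at fixed $c$, $\mu>0$ and $D$. We shall see that this is the scaling at which the transition occurs. Since $V_0\to0$, a typical stretch of the system is a clean gas. Superfluidity is threatened only by weak backscattering and by rare large fluctuations of $V$.

\subsection{Josephson coupling across a rare fluctuation}

Suppose that $K_0>3/2$. Fix a small $\epsilon>0$ such that the clean gas at chemical potential $\mu-2\epsilon$ also has $K>3/2$. For a stretch $[0,R]$ define the tunneling action and the length of the raised part,
\be
\A_R=\int_0^R\! dx\sqrt{(V-\mu)_+},\quad b_R=\int_0^R\! dx\,\theta(V-2\epsilon),
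\ee
where $x_+=\max(x,0)$. We write the dimensionless Josephson coupling across the stretch as $e^{-\beta}$ and call $\beta$ the depth of the link. In appendix \ref{app:J} we show that, for any $\delta>0$ and large enough $\sigma$,
\be
\A_R-\delta R\;\le\;\beta\;\le\;\A_R+\delta\, b_R .
\label{depth}
\ee
The upper bound holds for all offset charges of the puddles within the stretch, and the lower bound for typical ones.

The interaction drops out of (\ref{depth}) for two reasons. The barriers are empty, so they are crossed by free particles. The puddles between them are Coulomb blockaded, so the amplitudes of successive barriers multiply, up to powers of $\sigma$. Consequently $\A_R$ counts all barriers in the stretch, whether or not they are connected. In mean field theory, by contrast, the inverse amplitudes of separate barriers add.

\subsection{The exponent}

We use the method of optimal fluctuations.\cite{HL} A profile $V=h(x)$ of gaussian disorder has weight $e^{-I[h]}$ and action $\A[h]$, with
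\be
I=\int\frac{dk}{2\pi}\frac{|h_k|^2}{2S(k)},\qquad \A=\int dx\sqrt{(h-\mu)_+}.
\ee
For a speckle profile $W=h(x)$ we have $I=\int(dk/2\pi)|h_k|^2/S(k)$ and $\A=\int dx\sqrt{(|h|^2-\mu)_+}$. The lowest cost per unit action is
\be
s=\inf_h\frac{I[h]}{\A[h]}.
\label{s}
\ee
Both functionals are proportional to $\sigma$ when $h$ is stretched accordingly, so $s$ does not depend on $\sigma$.

In appendix \ref{app:P} we prove that $s$ governs the tail of the action in the following sense. For every $q<s$ there are $\epsilon,\delta,r>0$ such that, for large $\sigma$ and all $R$,
\be
\av{e^{q(\A_R+\delta b_R)}}\le\exp\left(R\,e^{-r\sigma}\right).
\label{upper}
\ee
For every $s'>s$ there is a constant $M'$ such that, for large $\sigma$ and all large $a$,
\be
\text{Prob}\left(\A_{M'a}\ge a\right)\ge e^{-s'a}.
\label{lower}
\ee
Together with (\ref{depth}) this gives $P(J)\sim J^{s-1}$. Eq.~(\ref{upper}) also shows that the {\em amplitude} of this power law is exponentially small in $\sigma$. That is the small parameter which controls the RG.

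\subsection{Gaussian disorder}

Since $S\le D$, we have $I\ge\int dx\,h^2/2D$. Furthermore
\be
\sqrt{(h-\mu)_+}\le\frac{3\sqrt3}{16}\,\frac{h^2}{\mu^{3/2}},
\ee
with equality at $h=4\mu/3$. If the spectrum is maximal at $k=0$, as it is for any positive correlation function, both inequalities are saturated by a long flat barrier of this height. Hence
\be
s=\frac{8}{3\sqrt3}\frac{\mu^{3/2}}{D}.
\label{sG}
\ee
The optimal barrier exceeds $\mu$ by the finite amount $\mu/3$, whereas a typical barrier exceeds it by only $V_0^2/\mu$. The expansion around typical barriers used in Ref.~\onlinecite{VA} therefore does not apply in this limit.

For a general spectrum, rescaling $h$ by $\mu$ gives $s=C\mu^{3/2}/D$, where $C$ depends only on the shape $f$. The argument above bounds $C$ from below. For an upper bound take a long wave train $h=(5\mu/3)\cos kx$, with $k$ at the maximum of $S$. Per unit length it has cost $25\mu^2/36D$ and action
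\[
\sqrt\mu\int_{-\pi}^{\pi}\frac{d\phi}{2\pi}\sqrt{\left(\tfrac53\cos\phi-1\right)_+}\approx0.1875\sqrt\mu .
\]
Thus for every spectrum
\be
1.53<\frac{8}{3\sqrt3}\le C<3.71 .
\label{Cbounds}
\ee

\subsection{Speckle disorder}

Now $I\ge\int dx\,|h|^2/D$ and $\sqrt{(|h|^2-\mu)_+}\le|h|^2/2\sqrt\mu$, with equality at $|h|^2=2\mu$. A plane wave has constant modulus, so a long wave train at the maximum of $S$ saturates both inequalities. For an aperture of any shape we obtain
\be
s=\frac{2\sqrt\mu}{D}.
\label{sS}
\ee

\section{RG flow}

We start the flow at a length $\lambda_0$ equal to a large fixed power of $\sigma$, beyond which distinct rare fluctuations are independent. At this scale $K=K_0+o(1)$. The dimensionless backscattering strength $\Delta_0$ is also $o(1)$, because the spectral weight of the potential at $k=2\pi\rho$ vanishes as $\sigma\to\infty$.

Let $n(\beta,\ell)\,d\beta$ be the number of links of depth $\beta>0$ per length $\lambda=\lambda_0e^\ell$. Each coupling is measured in units of the phonon energy at the scale $\lambda$. Three processes change $n$ as $\ell$ grows.

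(a) The number of links per length $\lambda$ grows as $e^\ell$.

(b) Phonons renormalize each link according to\cite{KF}
\be
d\beta/d\ell=-(1-1/K).
\label{KF}
\ee
A link that reaches $\beta=0$ is healed. We denote the rate of healing by $w=(1-1/K)\,n(0,\ell)$.

(c) Two unhealed links a distance $\lambda$ apart merge,\cite{AKPR,Yao} at the rate $n(\beta_1)n(\beta_2)$. By Eq.~(\ref{G}) the composite link has depth at most $\beta_1+\beta_2+\beta_0$, with $\beta_0$ a constant. Repeated mergers generate clusters of any number of links.

A healed link lowers the stiffness,\cite{PPS} and it remains as a backscatterer with a random phase. Hence
\be
\begin{split}
dK/d\ell&=-a_1w-a_2\Delta,\\
d\Delta/d\ell&=(3-2K)\Delta+a_3w,
\end{split}
\label{flow}
\ee
where the $a_i$ are positive and bounded over the range of $K$ that we need. These are the equations of Refs.~\onlinecite{GS} and \onlinecite{Yao}. We have added the source $a_3w$, which can only harm the superfluid.

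We do not need to solve for $n$. As in the treatment of a similar merging flow by Derrida and Retaux,\cite{DR} we follow an exponential moment,
\be
G(\ell)=\int_0^\infty d\beta\,n(\beta,\ell)\,e^{q\beta}.
\ee
Process (a) contributes $G$ to $dG/d\ell$. Process (b) contributes $-q(1-1/K)G-w$, after integration by parts. Process (c) contributes at most $e^{q\beta_0}G^2$. Therefore
\be
\frac{dG}{d\ell}\le\left[1-q\left(1-\frac1K\right)\right]G+e^{q\beta_0}G^2-w .
\label{Gflow}
\ee
Initially there is a link only in those cells of length $\lambda_0$ in which $V$ exceeds $2\epsilon$. The probability of such a cell is exponentially small in $\sigma$. By (\ref{depth}) and (\ref{upper}), so is $\av{e^{q\beta}-1}$ for $q<s$. The sum of these two quantities bounds $G(0)$, which is thus exponentially small as well.

{\em Superfluid side.} Suppose that (\ref{main}) holds. We can then choose $K_1$ and $q$ with
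\be
\frac32<K_1<K_0,\qquad \frac{K_1}{K_1-1}<q<s .
\ee
The number $\eta=q(1-1/K_1)-1$ is positive and independent of $\sigma$. Take $\sigma$ so large that $e^{q\beta_0}G(0)<\eta$. As long as $K\ge K_1$, Eq.~(\ref{Gflow}) shows that $G$ decreases and that $dG/d\ell\le-w$. Integrating this inequality and the second line of (\ref{flow}) gives
\be
\int w\,d\ell\le G(0),\qquad \int\Delta\,d\ell\le\frac{\Delta_0+a_3G(0)}{2K_1-3}.
\ee
The total decrease of $K$ is therefore at most a constant times $G(0)+\Delta_0$, which vanishes as $\sigma\to\infty$. Hence $K$ never reaches $K_1$, and the bounds hold for all $\ell$. The flow ends in a superfluid with $K(\infty)=K_0+o(1)$. Both $G$ and $\Delta$ remain small throughout, which justifies dropping higher orders in them.

{\em Insulating side.} If $K_0<3/2$, then $\Delta$ is relevant and the gas is localized.\cite{GS} A nonzero $\Delta$ is always present, since the barriers themselves generate it.

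Otherwise suppose that $1/K_0+1/s>1$, and choose $s'>s$ with $1/K_0+1/s'>1$. By (\ref{depth}) and (\ref{lower}), applied with an exponent between $s$ and $s'$, a long ring of length $L$ contains a link of depth at least $(\ln L)/s'$ with probability tending to one. The flow (\ref{flow}) only lowers $K$. By (\ref{KF}) the depth of this link at the scale $L$ therefore obeys
\be
\beta(L)\ge\left[\frac1{s'}+\frac1{K_0}-1-o(1)\right]\ln L .
\label{cut}
\ee
The link is weak at all scales up to $L$. The stiffness of the ring is then at most of order $e^{-\beta(L)}$, and it vanishes as $L\to\infty$. This completes the derivation of (\ref{main}).

\section{Phase Diagram and relation to experiments}

For $K_0>3/2$ the boundary is $1/s=1-1/K_0$. For gaussian disorder this reads
\be
D_c=C\mu^{3/2}\left(1-\frac1{K_0}\right),
\label{Dc}
\ee
with $C=8/(3\sqrt3)$ when the spectrum is maximal at $k=0$. In particular, for the model of Ref.~\onlinecite{VA} we substitute (\ref{LL}) to obtain
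\be
\begin{split}
\frac{V_0^2\sigma}{\rho^3}=\;&\frac{4}{3\sqrt3}\,(3e-\gamma e')^{3/2}\\
&\times\left[1-\frac1\pi\sqrt{3e-2\gamma e'+\tfrac12\gamma^2e''}\right].
\end{split}
\label{boundary}
\ee
For speckle from a rectangular aperture, with units restored, the boundary is
\be
V_0=\frac{\hbar}{\pi\sigma}\sqrt{\frac{2\mu}{m}}\left(1-\frac1{K_0}\right).
\label{speckle}
\ee
The two kinds of disorder thus give different powers of $\mu$.

At weak coupling $e=\gamma-4\gamma^{3/2}/3\pi+\dots$, and (\ref{boundary}) becomes
\be
\frac{V_0^2\sigma}{\rho^3}=\frac{4}{3\sqrt3}(2\gamma)^{3/2}\left[1-\frac{5}{2\pi}\sqrt\gamma+O(\gamma)\right].
\ee
This has the same form as the expansion found for rough disorder in Ref.~\onlinecite{VA}, but it can now be continued to strong coupling. The line ends where $K_0=3/2$, at $\gamma\approx8$ and $s=3$. There it meets the Giamarchi-Schulz line, which is vertical in the $(\gamma,D)$ plane.

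At this tricritical point $D$ is exactly one third of the value at which $s=1$ for the same $\mu$, whatever the disorder statistics. This answers the interpolation question of Ref.~\onlinecite{VA} for smooth disorder. Along the weak link line the critical Luttinger parameter takes every value between $\infty$ and $3/2$. Because $K$ is not renormalized, the superfluid fraction jumps there from one to zero.

{\em Atom chips.} The potential above a meandering wire is gaussian, with a spectrum that vanishes at $k=0$ and peaks near the inverse distance to the wire.\cite{WLD} Long connected barriers are then too costly to give a power law tail. Indeed, we show in appendix \ref{app:MF} that the mean field stiffness stays positive for all $\mu>0$ and all $D$.

The quantum gas nevertheless has the transition (\ref{Dc}), with $C$ in the range (\ref{Cbounds}). Its weak links are chains of barriers separated by blockaded puddles. The blockade requires $\sigma\sqrt\mu\gg\ln(1/\gamma)$, so the limits $\gamma\to0$ and $\sigma\to\infty$ do not commute. For this disorder the phase boundary cannot be obtained as a correction to a mean field boundary.

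{\em Finite size.} On the insulating side the stiffness survives up to a length $L_*$, which we compute for the exponentially correlated potential. In this case
\be
I-s\A=\int dx\left[\frac{\sigma^2h'^2}{2D}+U(h)\right],
\ee
where $U=h^2/2D-s\sqrt{(h-\mu)_+}$ is non-negative and vanishes at $h=0$ and $h=4\mu/3$. A long barrier therefore costs $I=s\A+B$, where $B=2\sigma\int_0^{4\mu/3}dh\sqrt{2U/D}$ is the cost of its two edges. Substituting $h=\mu(1+t^2/3)$ for $h>\mu$ gives
\be
\begin{split}
B&=\frac{\mu^2}{V_0^2}\left[\frac12+\frac29\int_0^1dt\,t(1-t)\sqrt{t^2+2t+9}\right]\\
&\approx0.619\,\mu^2/V_0^2 .
\end{split}
\ee
Such a barrier first appears at $\ln L=s\A+B$. It cuts the ring if $\A>(1-1/K_0)\ln L$. Close to the boundary, and to leading order in $\sigma$, we thus have
\be
\ln L_*\approx\frac{0.619\,\mu^2/V_0^2}{1-s(1-1/K_0)} .
\label{Lstar}
\ee

Composite links do not change this estimate. The effect of a link is measured by its density $p$ times the length $\lambda$ at which it heals. A pair at a distance of order $d$ has density $p_1p_2d$ and heals at $\lambda_1\lambda_2/d$. The product $p\lambda$ is therefore multiplicative, and it stays exponentially small until it reaches one for a single barrier.

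The Kosterlitz-Thouless divergence of Ref.~\onlinecite{PPS} replaces (\ref{Lstar}) only in a window that closes as $\sigma\to\infty$. If instead $L/\sigma$ is held fixed, any barrier cuts the ring, which happens at $V_0\approx\mu/\sqrt{2\ln(L/\sigma)}$. This is consistent with the linear boundary found numerically in Ref.~\onlinecite{Fontanesi} for rings of up to $4096$ correlation lengths.

{\em First correction.} Since $L_*$ is exponential in $\sigma$, experiments will require moderate values of $\sigma\sqrt\mu$. For the exponentially correlated potential we find in appendix \ref{app:corr} that the weak link line is $1/\bar K+1/\bar s=1$ through order $1/\sigma$, with
\be
\begin{split}
\bar s&=s+\frac{3-\sqrt3}{2\sigma\sqrt\mu},\\
\bar K&=K_0\left[1+\frac{V_0^2}{4}\left(\frac{\rho'''}{\rho'}+\frac{\rho''}{\rho}-\frac{2\rho'^2}{\rho^2}\right)\right].
\end{split}
\label{corr}
\ee
Here primes denote derivatives of the clean equation of state $\rho(\mu)$.

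\section{Conclusions}

We have obtained the phase boundary of the one-dimensional Bose gas in smooth disorder at every interaction strength. The problem separates in this limit. The interaction enters only through the Bethe ansatz solution of the clean gas, and the disorder only through the variational problem (\ref{s}). The closed forms (\ref{boundary}) and (\ref{speckle}) provide a test of the weak link theory with no fitting parameters. The atom chip potential shows that the transition need not have a mean field counterpart.

The limit was taken at fixed $\gamma>0$. At fixed $\sigma$ and exponentially small $\gamma$, the renormalization of the stiffness described in Ref.~\onlinecite{PPS} can no longer be neglected. Our method also does not give the boundary for rough disorder, where the density of weak links is not small.

\appendix

\section{Josephson Coupling}\label{app:J}

Here we derive (\ref{depth}), using units with $\mu=1$. We split $V$ into a slow part, with $|k|<k_0=\sigma^{-1/2}$, and a fast remainder.

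The local density approximation applies to the slow part. Where $V>\mu$ the gas is absent. A boson that enters such a barrier is free and has energy $\mu$, so it crosses with amplitude $t_i\sim\exp(-\int dx\sqrt{V-\mu})$. Where $V<\mu$ there is a puddle of Luttinger liquid.

To lowest order in the $t_i$, the coupling across a series of barriers is an integral over the tunneling times. It factorizes in the successive time differences:
\be
J\propto\prod_it_i\prod_j\mathcal G_j,\quad \mathcal G_j=\int d\tau\,\av{T\psi(d,\tau)\psi^\dagger(0,0)}_j .
\ee
Here $0$ and $d$ are the ends of the isolated puddle $j$. For a uniform puddle with sound velocity $v$ and offset charge $|\nu|\le1/2$, the open boundary correlator\cite{Cazalilla} is proportional to $e^{\pi v\nu\tau/Kd}[d\cosh(\pi v\tau/2d)]^{-1/K}$. Hence
\be
\mathcal G\propto d^{1-1/K}g(\nu),\quad g(\nu)=\int_{-\infty}^\infty du\,\frac{e^{2\nu u/K}}{(\cosh u)^{1/K}} .
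\label{G}
\ee

The function $g$ is even and convex, so $g(\nu)\ge g(0)>0$. At the scale $d$ a link has dimensionless strength $t_id^{1-1/K}$. Eq.~(\ref{G}) therefore says that these strengths multiply, up to a factor that is bounded below. This is the merging rule (c).

The only singularities of $g$ are simple poles at $\nu=\pm1/2$. Typical disorder shifts the occupation of a puddle of length $\sigma$ by many particles, so $\nu$ is uniformly distributed and $\av{\ln g}$ is finite. A non-uniform density changes $\mathcal G$ only by powers of the lengths involved. A puddle thus raises $\beta$ by at most $O(\ln\sigma)$, and a typical puddle of length $O(\sigma)$ lowers it by at most as much.

There are at most of order $k_0$ puddles per unit length. The WKB and local density approximations fail near turning points, where $|V-\mu|\lesssim k_0^{2/3}$, and there the decay rate is at most of order $k_0^{1/3}$. In raised regions the local $K$ may fall below $3/2$, but the resulting localization length diverges with $\sigma$. All these corrections are confined to $V>2\epsilon$, and for large $\sigma$ they are smaller than $\delta$ per unit length. This gives (\ref{depth}). The saturation of $\alpha$ at $1$ in Ref.~\onlinecite{VA} does not arise, because it comes from a linear turning point formula that fails when the slope of $V$ vanishes.

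The fast part is absent for speckle. For gaussian disorder its spectrum is bounded by $D_>=\sup_{|k|>k_0}S(k)\to0$. Its typical effect is the backscattering $\Delta$, but we must also check its rare fluctuations.

A periodic modulation of amplitude $a$ costs at least $a^2/4D_>$ per unit length and can open a Mott gap. For small $a$ and $K<2$ the decay rate is then of order $a^{1/(2-K)}$,\cite{BBZ} while for $K>2$ there is no gap. The rate is never larger than of order $\sqrt a$. Where $K>3/2$ it is therefore $O(a^2)$. In the raised regions we use $\sqrt a\le\delta+a^2/\delta^3$, whose first term is already included in (\ref{depth}). In both cases the cost per unit of additional depth diverges as $1/D_>$, so these links do not compete with (\ref{s}).

\section{Distribution of the action}\label{app:P}

We use the dual form of Talagrand's gaussian transport inequality.\cite{Talagrand,BG} Let $V$ be a centered gaussian field with cost functional $I$. If
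\[
\Phi_1(V)\le I[h]+\Phi_2(V-h)
\]
for all $V$ and $h$, then $\av{e^{\Phi_1}}\le e^{\av{\Phi_2}}$. The inequality does not depend on the number of modes, so it applies to our fields.

\begin{theorem}
For both kinds of disorder, the bounds (\ref{upper}) and (\ref{lower}) hold with $s$ given by (\ref{s}). In (\ref{upper}), $\epsilon$ can be taken arbitrarily small.
\end{theorem}

\begin{proof}
We first prove (\ref{upper}) for gaussian disorder. For any $h$ we have, at every point,
\be
\begin{split}
\sqrt{(V-\mu)_+}&\le\sqrt{(h-\mu+\epsilon)_+}+\sqrt{(V-h-\epsilon)_+},\\
\theta(V-2\epsilon)&\le h^2/\epsilon^2+\theta(V-h-\epsilon).
\end{split}
\label{split}
\ee
Apply the definition (\ref{s}) at chemical potential $\mu-\epsilon$. It gives $\int\sqrt{(h-\mu+\epsilon)_+}\le I[h]/s_\epsilon$, with $s_\epsilon=s(1-\epsilon/\mu)^{3/2}$. We also have $\int h^2\le2DI[h]$. Since $q<s$, we can choose $\epsilon$ and then $\delta$ so that
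\[
q\left(1/s_\epsilon+2\delta D/\epsilon^2\right)\le1 .
\]
The transport inequality now applies to $\Phi_1=q(\A_R+\delta b_R)$ and
\[
\Phi_2=q\int_0^Rdx\left[\sqrt{(V-\epsilon)_+}+\delta\,\theta(V-\epsilon)\right].
\]
The mean of $\Phi_2$ is at most a constant times $Re^{-\epsilon^2/2V_0^2}$. Since $V_0^2\propto1/\sigma$, this proves (\ref{upper}).

For speckle and any $\kappa>0$ we have $V\le X+Y$, with $X=(1+\kappa)|h|^2$ and $Y=(1+1/\kappa)|W-h|^2$. In place of (\ref{split}) we use
\[
\begin{split}
\sqrt{(V-\mu)_+}&\le X/(2\sqrt{\mu-\epsilon})+\sqrt{(Y-\epsilon)_+},\\
\theta(V-2\epsilon)&\le X/\epsilon+\theta(Y-\epsilon),
\end{split}
\]
together with $\int X\le(1+\kappa)DI[h]$. Since $q<2\sqrt\mu/D$, we can choose $\kappa$, $\epsilon$ and $\delta$ so that the terms containing $X$ contribute at most $I[h]$. The remaining terms have mean at most a constant times $R\exp[-\kappa\epsilon/(1+\kappa)V_0]$. Since $V_0\propto1/\sigma$, Eq.~(\ref{upper}) follows again.

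To prove (\ref{lower}), fix $s<s''<s'$ and a profile $h$, a fixed function of $x/\sigma$, with $I[h]<s''\A[h]$. We may take $h_k$ smooth and compactly supported where $S>0$, because such profiles are dense and $\A$ is lower semicontinuous. Let $h_N$ be the sum of $N$ copies of $h$ at spacing $M\sigma$, centered in a stretch of length $R=(N+1)M\sigma$. The overlaps between copies decay faster than any power of $M$. For a large fixed $M$, the action $\A_N$ of $h_N$ within the stretch and the cost $I_N=I[h_N]$ therefore obey
\[
I_N<s''\A_N,\qquad \A_N\ge N\A[h]/2
\]
for all $N$.

Write $V=h_N+V'$. Shifting the gaussian measure gives, for any event $\mathcal B$,
\[
\text{Prob}(V'\in\mathcal B)=e^{-I_N}\av{1_{\mathcal B}\,e^{-Z}},
\]
where the average is over the original disorder and $Z$ is gaussian with mean zero and variance $2I_N$. By Chebyshev's inequality, $Z\le\sqrt{8I_N}$ with probability at least $3/4$. If $\mathcal B$ has probability at least $1/2$ in the original disorder, it follows that
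\be
\text{Prob}(V'\in\mathcal B)\ge\tfrac14\,e^{-I_N-\sqrt{8I_N}} .
\label{shift}
\ee

Take $\mathcal B=\{\int_0^RV'^2\le2RV_0^2\}$, which qualifies by Markov's inequality. On this event
\[
\A_R\ge\A_N-\int_0^R|V'|^{1/2}\ge\A_N-R\,(2V_0^2)^{1/4}.
\]
The ratio $R/\A_N$ is bounded uniformly in $N$ and $\sigma$, while $V_0\to0$. Hence $\A_R\ge(1-o(1))\A_N$. Choosing the smallest $N$ for which this exceeds $a$ gives (\ref{lower}).

For speckle write $W=h_N+W'$ and take $\mathcal B=\{\int_0^R|W'|^2\le2RV_0\}$. The same argument applies, using $V\ge(1-\kappa)|h_N|^2-|W'|^2/\kappa-V_0$ with a small fixed $\kappa$.
\end{proof}

Eq.~(\ref{shift}) holds for any likely event $\mathcal B$. We may therefore also require that the offset charges be typical, as needed for the lower bound in (\ref{depth}).

\section{Mean field stiffness for $S(0)=0$}\label{app:MF}

Let $\varphi>0$ solve $-\varphi''+(V-\mu)\varphi+2c\varphi^3=0$ on a long ring. The inverse mean field stiffness is proportional to the spatial average of $\varphi^{-2}$.\cite{VA}

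Suppose that $2c\varphi^2<\mu/2$ at $x=0$, and let $[x_1,x_2]$ be the maximal interval around the origin on which this holds. On this interval $z=\varphi'/\varphi$ obeys $z'+z^2\le V-\mu/2$. The interval cannot be the whole ring unless $\int V\ge\mu L/2$, which has vanishing probability. At its ends $z(x_1)\le0\le z(x_2)$. Integrating, and using $\sqrt\mu|z|\le z^2+\mu/4$, we obtain
\be
\sqrt\mu\int_{x_1}^{x_2}|z|\le Q\equiv\sup_{x\le0\le x'}\int_x^{x'}(V-\mu/4).
\ee
The integral of $|z|$ is at least $\ln[\varphi(x_1)^2/\varphi(0)^2]$. Hence $\varphi(0)^{-2}\le(4c/\mu)\,e^{Q/\sqrt\mu}$, and this bound is trivially true if $2c\varphi(0)^2\ge\mu/2$.

When $S(0)=0$, the variance of $\int_x^{x'}V$ is $o(x'-x)$. For any $t>0$ the average of $\exp[t\int_x^{x'}(V-\mu/4)]$ therefore decays exponentially with $x'-x$, and it can be summed over integer endpoints. Rounding the endpoints costs at most $\int|V|+\mu/2$ over two unit intervals, and this variable has all exponential moments. By the Cauchy-Schwarz inequality $\av{e^{tQ}}$ is finite for all $t$. Thus $\av{\varphi^{-2}}$ is finite, and the mean field stiffness is positive.

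\section{First correction in $1/\sigma$}\label{app:corr}

The exponentially correlated potential is an Ornstein-Uhlenbeck process in $x$. The tail exponent is the value of $q$ at which the contribution of a barrier to $\av{e^{q\A}}$ neither grows nor decays with its length. By the Feynman-Kac formula, this happens when the operator
\be
-\frac{D}{2\sigma^2}\frac{\partial^2}{\partial V^2}+\frac{V^2}{2D}-q\sqrt{V-\mu}-\frac1{2\sigma}
\ee
has lowest eigenvalue zero in the well at $V=4\mu/3$. At $q=s$ the well has curvature $3/D$, so its zero point energy is $\sqrt3/2\sigma$. The bottom of the well lies at $-(q-s)\sqrt{\mu/3}$ to first order in $q-s$. Setting the eigenvalue to zero gives $\bar s$ in (\ref{corr}).

For the typical disorder, the local density approximation gives a compressibility $\av{\rho'(\mu-V)}$ and a stiffness proportional to $\av{1/\rho(\mu-V)}^{-1}$. The Luttinger parameter is proportional to the square root of their product. Expanding to second order in $V$ gives $\bar K$.

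Gradient corrections to the WKB action and to the local density approximation involve the weight of $S(k)$ at $k\sim\sqrt\mu$, which is $O(\sigma^{-2})$. The same is true of $\Delta_0$, and $G(0)$ is exponentially small. None of these affects (\ref{corr}) away from the tricritical point.

\end{document}
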